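\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]\renewcommand*{\qedsymbol}{$\blacksquare$}}{\end{proof}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\setlist{nolistsep}

\title{Cycle Partitions in Sparse Regular Digraphs and Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Lo, Patel and Y{\i}ld{\i}z states that every large $d$-regular digraph on $n$ vertices with $d=\Omega(n)$ can be partitioned into at most $n/(d+1)$ cycles, and into at most $n/(2d+1)$ cycles if it is oriented. We show, for an absolute constant $c>0$, that both bounds hold whenever $n\le d^{1+c}$, and that they hold up to a factor $1+d^{-c}$ whenever $d\ge(\log n)^{1/c}$. Some error term is needed, as both bounds can fail when $n$ is of order $d^2$. We also prove that every $d$-regular digraph can be partitioned into at most $6n/(d+1)$ paths.
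\end{abstract}

\section{Introduction}

A \emph{cycle factor} of a digraph is a collection of vertex-disjoint directed cycles that covers every vertex, where cycles of length two are allowed. A Hamilton cycle is thus a cycle factor with one cycle, and by the theorem of Ghouila-Houri~\cite{GH} one exists when all in- and outdegrees are at least half the number of vertices. At lower degrees there need not be any cycle factor. However, a \emph{$d$-regular} digraph, in which all in- and outdegrees equal $d\ge1$, always has one by Hall's theorem. It is then natural to ask how few cycles are needed.

Disjoint copies of the complete digraph on $d+1$ vertices need $n/(d+1)$ cycles, where $n$ is the total number of vertices. Among \emph{oriented graphs}, that is, digraphs without cycles of length two, disjoint regular tournaments need $n/(2d+1)$ cycles. To treat both cases together, we write $q=2$ if the digraph in question is oriented and $q=1$ otherwise. Extending a theorem of Gruslys and Letzter~\cite{GL} for graphs, Lo, Patel and Y{\i}ld{\i}z showed that these examples are extremal among dense digraphs. This confirmed a conjecture of Jackson~\cite{Jackson} for large~$n$.

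\begin{theorem}[Lo, Patel and Y{\i}ld{\i}z~\cite{LPY}]\label{thm:LPY}
Let $\alpha>0$ and let $n$ be sufficiently large in terms of $\alpha$. If $d\ge\alpha n$, then every $d$-regular digraph on $n$ vertices has a cycle factor with at most $n/(qd+1)$ cycles.
\end{theorem}

For sparser digraphs, the best bound we know of is $O((n\log d)/d)$, due to Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{entropy}. Our main result gives the asymptotically optimal bound down to polylogarithmic degree. Throughout the paper $c=10^{-4}$; we have not tried to optimize this value.

\begin{theorem}\label{thm:main}
There exists $n_0$ such that every $d$-regular digraph on $n\ge n_0$ vertices with $d\ge(\log n)^{1/c}$ has a cycle factor with at most $(1+d^{-c})\,n/(qd+1)$ cycles.
\end{theorem}

In a polynomial range of degrees the error term can be removed, which strengthens Theorem~\ref{thm:LPY}.

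\begin{theorem}\label{thm:exact}
There exists $n_0$ such that every $d$-regular digraph on $n$ vertices with $n_0\le n\le d^{1+c}$ has a cycle factor with at most $n/(qd+1)$ cycles.
\end{theorem}

One would like the exact bound to hold for all $n$ and $d$, or at least for all large $d$. This is false.

\begin{proposition}\label{prop:examples}
For every $d\ge2$, there is a $d$-regular digraph on $n=2d^2+3d-1$ vertices in which every cycle factor has more than $n/(d+1)$ cycles. There is also a $d$-regular oriented graph on $n=12d^2+8d-2$ vertices in which every cycle factor has more than $n/(2d+1)$ cycles.
\end{proposition}

So a polynomial bound on $n$ is necessary in Theorem~\ref{thm:exact}. Disjoint copies of these examples show that the term $d^{-c}$ in Theorem~\ref{thm:main} cannot be replaced by $o(d^{-2})$. Both theorems therefore have the right form, although we do not determine the best exponents.

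\subsection{Related work}

\subsubsection{Path cover}
Let $\pi(G)$ be the least number of paths in a partition of the vertices of a (di)graph $G$. Magnant and Martin~\cite{MM} conjectured that $\pi(G)\le n/(d+1)$ for every $d$-regular graph. The following directed version implies their conjecture.

\begin{conjecture}[Lo, Patel and Y{\i}ld{\i}z~\cite{LPY}]\label{conj:paths}
Every $d$-regular digraph $G$ on $n$ vertices satisfies $\pi(G)\le n/(qd+1)$.
\end{conjecture}

For graphs, results covering almost all vertices appear in~\cite{LMS,MMPS}, and Christoph et al.~\cite{rotations} proved that $\pi(G)\le 2n/(d+1)$. Their method does not cover digraphs, for which the bound from~\cite{entropy} appears to be the best known. Theorems~\ref{thm:main} and~\ref{thm:exact} verify both conjectures asymptotically for $d\ge(\log n)^{1/c}$, and exactly for $n_0\le n\le d^{1+c}$. For the remaining degrees we remove the logarithmic factor.

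\begin{theorem}\label{thm:paths}
Every $d$-regular digraph $G$ on $n$ vertices satisfies $\pi(G)\le 6n/(d+1)$.
\end{theorem}

\subsubsection{Hamilton cycles in expanders}
Theorem~\ref{thm:LPY} rests on the Hamiltonicity of dense robust outexpanders~\cite{KOT}, which Lo and Patel~\cite{LP} extended to a polynomial range of densities. Recently, Brada\v{c} and Janzer~\cite{BJ} proved that regular sublinear expanders of polylogarithmic degree are Hamiltonian if they are bipartite or far from bipartite. We need a directed and weighted relative of their result, which we prove as Theorem~\ref{thm:ham}.

\subsection{Extremal examples}

The examples are built from hubs and pendant pieces, in the manner of the classical regular graphs without perfect matchings.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
For digraphs, a \emph{pendant piece} is the complete digraph on $d+2$ vertices minus two cycles that cover its vertices and meet in exactly one vertex, the \emph{root}. The \emph{central piece} is the complete digraph on $d+1$ vertices minus a $2$-cycle $a_1a_2$. Add two \emph{hubs} $h_1,h_2$. Join $h_i$ by $2$-cycles to $a_i$ and to the roots of $d-1$ pendant pieces of its own. The result is $d$-regular and has $2d-1$ pieces and $(2d+1)(d+1)-2$ vertices.

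For oriented graphs, a pendant piece is an Eulerian orientation of $K_{2d+2}$ minus a spanning subgraph consisting of a matching and a disjoint $K_{1,3}$, whose centre is the root. The central piece is a regular tournament on $2d+1$ vertices minus a directed triangle $a_1a_2a_3$. Add three hubs. Place $h_i$ in $d$ directed triangles whose other vertices are $a_i$ and the roots of $2d-1$ pendant pieces of its own, each used once. The result is $d$-regular and has $6d-2$ pieces and $(6d+1)(2d+1)-3$ vertices.

In both cases, any cycle either lies inside a piece or is one of the added $2$-cycles or triangles. Each piece has a vertex on none of the latter. So a cycle factor has a separate cycle for every hub and every piece, giving at least $2d+1$ and $6d+1$ cycles, respectively.
\end{proof}

\section{Notation and preliminaries}

Digraphs have no loops or parallel edges unless stated otherwise. Logarithms are natural, and the constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\one$ for the all-ones vector.

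Given a digraph $G$, let $H$ be the bipartite graph with a \emph{row} $v^+$ and a \emph{column} $v^-$ for each $v\in V(G)$, and an edge $v^+u^-$ for each $vu\in E(G)$. Rows and columns are called \emph{nodes}. We identify $E(H)$ with $E(G)$, so the cycle factors of $G$ are the perfect matchings of $H$. For a set $S$ of nodes in a (weighted) graph, $\partial S$ is the set of edges with exactly one end in $S$, and $\vol(S)$ is the sum of the degrees in $S$. The graph has \emph{conductance at least $\phi$} if $\partial S$ always has weight at least $\phi\min\{\vol(S),\vol(S^c)\}$.

In Sections~\ref{sec:expanders}--\ref{sec:ham}, $n$ is sufficiently large, and $G$ is a $d$-regular digraph on $n$ vertices with $d\ge(\log n)^{1/c}$. We put
\[
K=d^{c}\ge\log n,\qquad \lambda=K^{-3},\qquad \delta=K^{-5},\qquad \phi=K^{-25}.
\]
Besides Hoeffding's inequality, we use four standard facts.
\begin{enumerate}[label=(F\arabic*)]
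\item\label{F:cheeger} (Cheeger's inequality~\cite{SJ}.) If a weighted graph has conductance at least $\psi$, then the second largest eigenvalue of its normalized adjacency matrix is at most $1-\psi^2/2$.
\item\label{F:karger} (Cut counting~\cite{KS}.) For $j\in\mathbb N$, a graph with $N$ nodes and edge-connectivity $\kappa>0$ has at most $N^{2j}$ cuts of size at most $j\kappa$.
\item\label{F:flow} (Max-flow min-cut.) Give each edge $e$ of a graph a capacity $\kappa_e$, and let $b$ be a function on the nodes with $|\sum_{v\in S}b_v|\le\sum_{e\in\partial S}\kappa_e$ for all $S$. Then there is a flow with net outflow $b_v$ at each $v$ that sends at most $\kappa_e$, in either direction, along each $e$.
\item\label{F:freedman} (Matrix Freedman inequality~\cite{Tropp}.) Let $X_t$ be a finite martingale difference sequence of symmetric matrices of order at most $n$, with $\|X_t\|\le R$. The probability that $\|\sum_tX_t\|\ge a$ and $\|\sum_t\mathbb E(X_t^2\mid\mathcal F_{t-1})\|\le\sigma^2$ is at most $2n\exp(-a^2/(2\sigma^2+2Ra/3))$.
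\end{enumerate}

\subsection{Sketch of proof of Theorem~\ref{thm:main}}

As in~\cite{LPY}, we look for expanders in $H$. In Section~\ref{sec:expanders} we split $E(H)$ into expanders and a leftover of small degeneracy. Suppose that each node is either given to one expander or covered by a leftover edge. Suppose also that the nodes given to each expander are balanced and resemble a random sample. Then each expander can be matched internally so that all cycles through it merge into one (Section~\ref{sec:long}).

The main difficulty is to make this choice without forming many cycles out of leftover edges. We let each vertex discard, at random, either its leftover inedges from later vertices or its leftover outedges to later vertices. This destroys all such cycles, but it also destroys regularity. Provided that the edges in very small cuts of $H$ are left alone, regularity can be restored \emph{exactly} by changing all weights by bounded factors. We then round the resulting fractional perfect matching by a martingale, which preserves expansion. The outcome is Lemma~\ref{lem:assign}. We deduce Theorems~\ref{thm:main} and~\ref{thm:exact} from it in Section~\ref{sec:assign} and prove it in Section~\ref{sec:pfassign}. Section~\ref{sec:ham} contains the Hamiltonicity result, and Section~\ref{sec:paths} contains the independent proof of Theorem~\ref{thm:paths}.

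\section{Expanders}\label{sec:expanders}

An \emph{expander} is a non-empty subgraph of $H$ with minimum degree at least $\delta d$ and conductance at least $\phi$. Given edge-disjoint expanders $F_1,\dots,F_m$, we call the edges in none of them \emph{leftover}. We say that $F_1,\dots,F_m$ form an \emph{expander system} if $V(G)$ can be ordered so that each vertex is joined to later vertices by at most $8\delta d$ leftover edges, counting both directions. The next lemma is a decomposition of a familiar kind; compare~\cite{BM}.

\begin{lemma}\label{lem:decomp}
There is an expander system in which some node-disjoint expanders together contain all but at most $16\phi Knd$ edges of $H$.
\end{lemma}

\begin{proof}
Given $F\subseteq H$, apply the following two operations for as long as possible. If a node has positive degree less than $\delta d$, delete its edges. If a component has a cut showing that its conductance is less than $\phi$, delete that cut. At the end, every component with an edge is an expander.

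In an operation of the second kind, charge $\phi$ to each half-edge on the side of smaller volume. The volume of the component containing this half-edge is at least halved, so it is charged at most $\log_2(2n^2)\le4K$ times. These operations therefore delete at most $8\phi Ke(F)$ edges.

First take $F=H$, and let $t$ be the total number of deleted edges. A node to which the first operation is applied loses all $d$ of its edges, so there are at most $2t/d$ such nodes. Hence $t\le8\phi Knd+2\delta t$, and $t\le16\phi Knd$. Take the resulting expanders, and add further edge-disjoint expanders until the leftover contains none.

Now let $F$ consist of the leftover edges inside a non-empty set $X\subseteq V(G)$. The process deletes all of $F$, so $e(F)\le2\delta d|X|+e(F)/2$. Some vertex of $X$ thus meets at most $8\delta d$ edges of $F$. Removing such vertices one at a time gives the ordering.
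\end{proof}

\section{Finding long cycles}\label{sec:long}

Let $W$ be a non-negative matrix with at most $n$ rows and at most $n$ columns, and give each row $v$ and each column $u$ a weight $p_v,p_u\in[0,1]$. Write $\|f\|_p^2=\sum_vp_vf_v^2$. We say that $W$ is \emph{$(D,\eta,\gamma)$-mixing with respect to $p$} if
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} all entries of $W$ are at most $1/D$;
\item\label{M2} $\sum_uW_{vu}p_u=1\pm\eta$ for each row $v$, and $\sum_vp_vW_{vu}=1\pm\eta$ for each column $u$;
\item\label{M3} $|\sum_{v,u}p_vp_uW_{vu}f_vg_u|\le(1-\gamma)\|f\|_p\|g\|_p$ whenever $\sum_vp_vf_v=\sum_up_ug_u=0$.
\end{enumerate}
If all weights are $1$, we omit $p$. If all weights are $0$ or $1$, then the submatrix on the rows and columns of weight $1$ is mixing in this unweighted sense. Note that \ref{M1} and~\ref{M3} pass to submatrices, and that for $\eta\le1/2$ the rows have total weight at least $D/2$.

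\begin{lemma}\label{lem:hall}
If $D\ge6$ and $9\eta<\gamma\le1$, then the support of a square $(D,\eta,\gamma)$-mixing matrix $W$ contains a perfect matching.
\end{lemma}

\begin{proof}
Let $W$ have order $N\ge3$ and suppose not. By K\H{o}nig's theorem, $W$ has a zero submatrix whose dimensions sum to $N+1$. After transposing if necessary, we obtain a set $X$ of rows and a set $Z$ of columns with $|X|=|Z|=sN$ and $0<s\le2/3$, such that the rows in $X$ vanish outside $Z$. Put $f=\one_X-s\one$ and $g=\one_Z-s\one$. By~\ref{M2}, $f^TWg\ge(1-s-3\eta)sN$. Since $\|f\|\|g\|=(1-s)sN$, \ref{M3} gives $\gamma(1-s)\le3\eta$, a contradiction.
\end{proof}

We prove the following in Section~\ref{sec:ham}.

\begin{theorem}\label{thm:ham}
Let $L\ge\log n$, and let $W$ be an $(L^{100},L^{-3},L^{-1})$-mixing matrix whose rows and columns are both indexed by a set $V$. Then the digraph on $V$ with edge set $\{vu:v\neq u,\ W_{vu}>0\}$ is Hamiltonian.
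\end{theorem}

Being mixing does not depend on how rows are identified with columns. This lets us merge cycles, much as in~\cite[Section~4]{LPY}.

\begin{lemma}\label{lem:merge}
Let $L\ge\log n$ and let $M$ be a matching in $H$. Partition the uncovered rows into $R_1,\dots,R_m$ and the uncovered columns into $B_1,\dots,B_m$, with $|R_i|=|B_i|$. Suppose that each $H[R_i,B_i]$ supports an $(L^{100},L^{-3},L^{-1})$-mixing matrix on $R_i\times B_i$. Then $M$ extends to a cycle factor in which, for each $i$, all vertices with a node in $R_i\cup B_i$ lie on one cycle.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hall}, we can extend $M$ to a cycle factor using a perfect matching $M_i$ of each $H[R_i,B_i]$. Consider each $i$ in turn. Deleting $M_i$ breaks the cycles that use it into $|R_i|$ paths, possibly with no edges, each starting in $B_i$ and ending in $R_i$. Identify the first column and the last row of each path, and apply Theorem~\ref{thm:ham}. This gives a replacement for $M_i$ that joins all these paths into one cycle. Vertices that shared a cycle before this step still do so afterwards.
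\end{proof}

\subsection{Resampling}

Let $p\in[0,1]^A$. A \emph{resampling} of $p$ is the final value $\xi$ of a finite martingale in $[0,1]^A$ that starts at $p$ and changes at most two coordinates in each step. For instance, $p$ is a resampling of itself. The indicator of a uniformly random $w$-subset of $A$ is a resampling of the constant vector $w/|A|$. Indeed, repeatedly pick two fractional coordinates uniformly at random and move them in opposite directions, with mean zero, until one is integral; the outcome is uniform by symmetry.

Matrix concentration for such processes was established by Harvey and Olver~\cite{HO}. We include a proof of the form we need.

\begin{lemma}\label{lem:conc}
Let $|A|\le n$ and let $\xi$ be a resampling of $p\in[0,1]^A$. Let $(M_v)_{v\in A}$ be positive semidefinite matrices of order at most $n$ with $\|M_v\|\le r$ and $\|\sum_vM_v\|\le s$, where $r\le s$. With probability at least $1-n^{-5}$, we have $\|\sum_v(\xi_v-p_v)M_v\|=O(\sqrt{rs}\log n)$.
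\end{lemma}

\begin{proof}
Let $\sigma_v$ be the sum of the conditional variances of the steps in coordinate $v$. Each term is at most $1/4$, and so is the conditional expectation of the part of the sum after any stopping time. Repeated use of Markov's inequality gives $\mathbb P(\sigma_v>j)\le2^{-j}$ for $j\in\mathbb N$. So with probability at least $1-n^{-6}$, every $\sigma_v$ is $O(\log n)$.

A step $\Delta$ has at most two non-zero coordinates. Hence $X=\sum_v\Delta_vM_v$ satisfies $\|X\|\le2r$ and $X^2\preceq2r\sum_v\Delta_v^2M_v$. Now apply~\ref{F:freedman} with $\sigma^2=O(rs\log n)$.
\end{proof}

The next lemma shows that resampling preserves mixing. Importantly, it assumes no independence between the rows and the columns.

\begin{lemma}\label{lem:sample}
Let $W$ be $(D,\eta,\gamma)$-mixing with respect to $p$, where $D\ge1$, $\eta\le1/2$, $\gamma\ge 0$ and all weights are at least $p_0>0$. Let $\xi$ be a random weighting whose restrictions to the rows and to the columns are resamplings of those of $p$. With probability at least $1-n^{-3}$, $W$ is $(D,\eta+\rho,\gamma-\rho)$-mixing with respect to $\xi$, where $\rho=O(p_0^{-1}D^{-1/4}\log n)$.
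\end{lemma}

\begin{proof}
For~\ref{M2}, apply Lemma~\ref{lem:conc} to the entries of each row and each column, with $r=1/D$ and $s=2/p_0$.

For~\ref{M3}, let $\widehat W_{vu}=\sqrt{p_vp_u}\,W_{vu}$. By~\ref{M2} and Cauchy--Schwarz, $\|\widehat W\|\le2$. Let $M=\Pi\widehat W\Pi'$, where $\Pi$ and $\Pi'$ are the projections orthogonal to $(\sqrt{p_v})_v$ and $(\sqrt{p_u})_u$. Then $\|M\|\le1-\gamma$, and $M_{vu}=\sqrt{p_vp_u}\,(W_{vu}+a_v+b_u)$ for some numbers $a_v,b_u$. Row $v$ of $\widehat W$ has norm at most $\sqrt{2p_v/D}$, and the rows have total weight at least $D/2$. So row $v$ of $M$ has norm at most $\sqrt{2p_v/D}+2\sqrt{2p_v/D}\le5\sqrt{p_v/D}$.

Let $T=(MM^T)^{1/4}$ have columns $t_v$. Then
\[
\|t_v\|^2=(T^2)_{vv}\le\sqrt{(T^4)_{vv}}\le5\sqrt{p_v/D}.
\]
Apply Lemma~\ref{lem:conc} to $M_v=t_vt_v^T/p_v$, with $r=5/\sqrt{p_0D}$ and $s=5/p_0$. Writing $\Delta=\operatorname{diag}(\sqrt{\xi_v/p_v})$, we get
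\[
\|\Delta T\|^2=\Big\|\sum_v\xi_vM_v\Big\|\le\|T^2\|+\rho\le1-\gamma+\rho.
\]
Similarly $\|T'\Delta'\|^2\le1-\gamma+\rho$, where $T'=(M^TM)^{1/4}$ and $\Delta'$ is defined from the columns. The singular value decomposition gives $M=TST'$ with $\|S\|\le1$, so $\|\Delta M\Delta'\|\le1-\gamma+\rho$. The entries of $\Delta M\Delta'$ are $\sqrt{\xi_v\xi_u}\,(W_{vu}+a_v+b_u)$. Testing against $(\sqrt{\xi_v}f_v)$ and $(\sqrt{\xi_u}g_u)$ gives~\ref{M3}, as the terms $a_v$ and $b_u$ contribute nothing.
\end{proof}

\section{Assigning nodes to expanders}\label{sec:assign}

Fix an expander system $F_1,\dots,F_m$. An \emph{assignment} consists of a matching of \emph{selected} leftover edges and, for each node not covered by this matching, one expander containing it, in which the node is called \emph{active}. The assignment is \emph{good} if the selected edges extend to a cycle factor in which, for each $i$, the vertices with a node active in $F_i$ lie on one cycle and number at least $\delta^2d/12$. In such a factor, a cycle with no active node consists of selected edges.

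\begin{lemma}\label{lem:assign}
Every expander system has a random assignment such that
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{A1} a node of degree $t$ in $F_i$ is active in $F_i$ with probability between $t/(2d)$ and $3t/d$, and each leftover edge is selected with probability at most $3/d$;
\item\label{A2} the assignment is good with probability at least $1-1/n$;
\item\label{A3} the expected number of directed cycles of $G$ formed by selected edges is at most $8\lambda n/d$.
\end{enumerate}
\end{lemma}

Both of our theorems on cycles start from the following consequence.

\begin{lemma}\label{lem:factor}
There is a cycle factor of $G$ in which at most $32\lambda n/d$ cycles are shorter than $\delta^2d/12$, and such that only $O(K^{-24}nd)$ edges of $G$ join different cycles.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:assign} to the system from Lemma~\ref{lem:decomp}. Call an edge \emph{captured} if it lies in one of the node-disjoint expanders and both of its nodes are active there. For a good assignment, the ends of a captured edge lie on the same cycle.

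By~\ref{A1}, a node of degree $t$ in $F_i$ fails to be active in $F_i$ with probability at most $3(d-t)/d$. Summing over the edges, the expected number that are not captured is at most $7\cdot16\phi Knd$. By Markov's inequality, some good assignment exceeds neither this expectation nor the one in~\ref{A3} by a factor of more than $4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the cycle factor from Lemma~\ref{lem:factor}. Every vertex has at least $qd$ distinct neighbours. So a vertex on a cycle shorter than $(1-\lambda)qd$ meets at least $\lambda d$ edges that join different cycles, and there are $O(K^{-21}n)$ such vertices. Hence the number of cycles is at most
\[
\frac{32\lambda n}{d}+\frac{O(K^{-21}n)}{\delta^2d}+\frac{n}{(1-\lambda)qd}
=(1+O(\lambda))\frac{n}{qd}\le\Big(1+\frac1K\Big)\frac{n}{qd+1}.\qedhere
\]
\end{proof}

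\subsection{Proof of Theorem~\ref{thm:exact}}

When $n\le Kd$, the factor from Lemma~\ref{lem:factor} has at most one cycle too many. To save this cycle we use the following result, whose bounds are already polynomial.

\begin{lemma}[{\cite[Lemma~6.3]{LPY}}]\label{lem:LPY}
Let $k\ge2$, $d>165k^5$ and $n<(qd+1)k$. Let $G$ be a $d$-regular digraph on $n$ vertices with a vertex partition $V_1,\dots,V_k$. Suppose that $|V_i|\ge d/2$, and that the in- and outdegree in $G[V_i]$ of each $v\in V_i$ sum to at least $d/k$. Then there is a system $\mathcal P$ of vertex-disjoint paths with at most $k$ edges such that, for each $i$, equally many edges of $\mathcal P$ enter and leave $V_i$, and some path of $\mathcal P$ has its ends in different parts.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We have $n\le Kd$, and $K\ge\log n$ as $n$ is large. Let $C_1,\dots,C_k$ be the cycles given by Lemma~\ref{lem:factor}. Since $32\lambda K<1$, all have length at least $\delta^2d/12$. Put $\tau=K^{-11}$, and let $J$ be the set of vertices meeting at least $\tau d$ edges that join different cycles. Then $|J|=O(K^{-12}d)\le\tau d$, so each set $Q_i=V(C_i)\setminus J$ is non-empty. It follows that $|C_i|\ge(q-\tau)d$, that $k\le2K$, and that
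\[
n\ge k(q-\tau)d\ge(k-1)(qd+1).
\]
So we may assume that $n<k(qd+1)$, whence $k\ge2$, and it suffices to find a cycle factor with at most $k-1$ cycles. Note that now $|Q_i|=(q\pm O(K^{-10}))d$, and all in- and outdegrees in $G[Q_i]$ are at least $(1-2\tau)d$.

\begin{claim}\label{clm:gap}
The adjacency matrix $A$ of $G[Q_i]$ satisfies $|f^TAg|\le\frac45d\|f\|\|g\|$ for all $f,g\perp\one$.
\end{claim}
\begin{proofclaim}
If $q=1$, then $\one\one^T-A$ is a zero-one matrix with $O(K^{-10}d^2)$ ones, so it has norm $O(K^{-5}d)$. If $q=2$, the same is true of $\one\one^T-A-A^T$, and it remains to bound $S=(A-A^T)/2$. The squares of the entries of $S$ sum to at most $|Q_i|d/2$. The non-zero singular values of a real skew-symmetric matrix come in equal pairs, so $\|S\|^2\le|Q_i|d/4\le0.51d^2$.
\end{proofclaim}

\begin{claim}\label{clm:home}
We may assume that for each $v\in J$ there is an $i$ such that $v$ has at least $(d-|J|)/k$ outneighbours and at least $\delta d$ inneighbours in $Q_i$.
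\end{claim}
\begin{proofclaim}
Call the $2|Q_i|$ nodes of $Q_i$ its \emph{core nodes}. Let $F_i\subseteq H$ consist of the edges of $G[Q_i]$ and, for each node of $J$ adjacent to at least $\delta d$ core nodes of $Q_i$, its edges to those nodes. Then $F_i$ has minimum degree at least $\delta d$ and volume $O(d^2)$.

To see that $F_i$ is an expander, consider any cut. If one side has fewer than $\delta d/2$ core nodes, then it has at most $2\delta d/3$ nodes, and the cut accounts for at least a third of its volume. Otherwise, let one side contain proportions $s$ and $s'$ of the core rows and core columns. Let $f$ and $g$ be the indicators of these two sets minus their means. By Claim~\ref{clm:gap}, the size of the cut is at least
\begin{align*}
&d\big(\|f\|^2+\|g\|^2+|Q_i|(s-s')^2\big)-2f^TAg-O(\tau d^2)\\
&\qquad\ge\tfrac15d|Q_i|(s+s'-2ss')-O(\tau d^2)=\Omega(\delta d^2),
\end{align*}
where we used $s+s'-2ss'\ge\frac12\min\{s+s',2-s-s'\}$. So $F_i$ is an expander. Placing $J$ last in the ordering shows that $F_1,\dots,F_k$ is an expander system. Apply Lemma~\ref{lem:assign} to it.

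Given $v\in J$, choose $i$ so that $v$ has at least $(d-|J|)/k\ge d/(4K)$ outneighbours in $Q_i$. Then $v^+$ is active in $F_i$ with probability at least $1/(8K)$. The node $v^-$ meets at most $k\delta d+|J|$ leftover edges, so it is active in some expander with probability $1-O(K^{-4})$. With probability $1-O(K^{-2})$, the assignment is good and the selected edges form no cycle. Hence all these events can occur together.

If $v$ has fewer than $\delta d$ inneighbours in $Q_i$, then $v^-$ is active in some $F_j$ with $j\ne i$. The cycles through $F_i$ and $F_j$ then coincide, so there are at most $k-1$ cycles and we are done.
\end{proofclaim}

Add each $v\in J$ to a set $Q_i$ given by Claim~\ref{clm:home}, and call the enlarged sets $V_1,\dots,V_k$. They satisfy the hypotheses of Lemma~\ref{lem:LPY}, since $\delta d\ge|J|$. Let $\mathcal P$ be the resulting path system. Whenever a vertex of $J\cap V_i$ lacks an outedge or an inedge in $\mathcal P$, add one whose other end is an unused vertex of $Q_i$. This can be done greedily, as only $O(\tau d)$ vertices are ever used. We still have a path system in which equally many edges enter and leave each $V_i$, and some path has its ends in different parts.

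Let $R_i$ and $B_i$ be the rows and columns of $V_i$ not covered by $\mathcal P$. Then $|R_i|=|B_i|$, and these sets are obtained from the rows and columns of $Q_i$ by deleting $O(\tau d)$ nodes. By Claim~\ref{clm:gap}, the corresponding submatrix of $A/d$ is $(d,O(\tau),1/5)$-mixing. Apply Lemma~\ref{lem:merge} with $L=K^3$. Every resulting cycle passes through some $R_i$, and one cycle serves two different values of $i$. So there are at most $k-1$ cycles.
\end{proof}

\section{Proof of Lemma~\ref{lem:assign}}\label{sec:pfassign}

We first construct a fractional perfect matching whose leftover part is almost acyclic. Combining random acyclic subgraphs with flows is an idea from~\cite{GL}. Cut counting was used to find perfect matchings in sampled regular bipartite graphs in~\cite{GKK}.

\begin{lemma}\label{lem:reweight}
For every expander system, there are a weighting $y:E(H)\to[0,3/d]$ with total weight $1$ at each node and a set $E_0\subseteq E(H)$ such that
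\begin{enumerate}[label={\rm(\alph*)}]
\item $1/(2d)\le y_e\le3/(2d)$ for every edge $e$ of an expander;
\item $E_0$ has total weight at most $8\lambda n/d$;
\item every directed cycle of $G$ made of leftover edges of positive weight meets $E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $H$, repeatedly delete a cut of fewer than $\lambda d$ edges from a component. Let $E_0$ be the set of deleted edges when this is no longer possible. At most $4n/d$ components of $H-E_0$ have more than $d/2$ nodes. Every node in another component meets at least $d/2$ edges of $E_0$, so there are at most $4|E_0|/d$ other components. Each deletion increased the number of components. Thus $|E_0|\le4\lambda n+4\lambda|E_0|$, and $|E_0|\le8\lambda n$. Put $y_e=1/d$ on $E_0$, which gives~(b).

Take the ordering from the definition of an expander system, and choose independent uniform signs $\zeta_v\in\{-1,1\}$ for $v\in V(G)$. For a leftover edge $e\notin E_0$ with earlier end $v$, put $z_e=1+\zeta_v$ if $v$ is its tail and $z_e=1-\zeta_v$ if $v$ is its head. Put $z_e=1$ for all other $e\notin E_0$. Any directed cycle of leftover edges outside $E_0$ has an edge with $z_e=0$ at its earliest vertex.

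Direct the edges of $H-E_0$ from rows to columns, and let $b$ be the net outflow of $1-z$. Consider a cut $\partial S$ of size $t$ in a component of $H-E_0$. Both $\sum_{x\in S}b_x$ and $\sum_{e\in\partial S}z_e-t$ have the form $\sum_va_v\zeta_v$, with $|a_v|\le8\delta d$ and $\sum_v|a_v|\le t$. By Hoeffding's inequality, each exceeds $t/4$ in absolute value with probability at most $2\exp(-t/(256\delta d))$. Every non-trivial component has edge-connectivity at least $\lambda d$, and $\lambda/\delta=K^2$. So by~\ref{F:karger}, the probability that this happens for some cut is at most
\[
2n\sum_{j\ge2}(2n)^{2j}\cdot4e^{-(j-1)K^2/256}<1.
\]
Fix signs for which it does not happen. Then $|\sum_{x\in S}b_x|\le\frac12\sum_{e\in\partial S}z_e$ for all these cuts, and $b$ sums to zero on each component. By~\ref{F:flow}, there is a flow $f$ on $H-E_0$ with net outflow $b$ and $|f_e|\le z_e/2$. The sum of $z+f$ at each node equals its degree in $H-E_0$. Setting $y_e=(z_e+f_e)/d$ for $e\notin E_0$ completes the proof.
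\end{proof}

We now round $y$ by the dependent rounding procedure of~\cite{GKPS}, after contracting each expander to a point.

\begin{proof}[Proof of Lemma~\ref{lem:assign}]
Take $y$ and $E_0$ from Lemma~\ref{lem:reweight}. For a node $x$ of $F_i$, let $p_{i,x}$ be the total weight of its edges in $F_i$, so $p_{i,x}\ge\delta/2$. Form a network on the nodes of $H$ and $m$ new points $1,\dots,m$. It has an arc of value $p_{i,x}$ from each row $x$ of $F_i$ to $i$, and an arc of value $p_{i,x}$ from $i$ to each column $x$ of $F_i$. It also contains each leftover edge $e$, as an arc of value $y_e$. Each row sends one unit, each column receives one unit, and flow is conserved at each new point.

As all net flows are integers, the arcs of fractional value, if there are any, contain a cycle of the underlying graph. Push flow around this cycle until some value becomes integral, choosing the direction at random so that the expected change is zero. Repeat until all values are $0$ or $1$. The arcs of value $1$ define an assignment in which each $F_i$ has equally many active rows and columns.

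Each arc ends with value $1$ with probability equal to its initial value, which gives~\ref{A1}. The cycles formed by selected edges are disjoint and each meets $E_0$, which gives~\ref{A3}.

For~\ref{A2}, fix $i$ and write $p_x=p_{i,x}$. With the weights $y$, the graph $F_i$ has conductance at least $\phi/3$. It is bipartite, so by~\ref{F:cheeger} the second singular value of the matrix $(y_{vu}/\sqrt{p_vp_u})$ is at most $1-\phi^2/18$. Here $y_{vu}$ is read as $0$ outside $F_i$. The first singular vectors are $(\sqrt{p_v})$ and $(\sqrt{p_u})$. Hence $W_{vu}=y_{vu}/(p_vp_u)$ is $(\delta^2d/6,0,\phi^2/18)$-mixing with respect to $p$.

Each step of the rounding changes at most two arcs at the point $i$. So the indicators of the active rows and of the active columns of $F_i$ are resamplings of $p$. Lemma~\ref{lem:sample} applies with $\rho\le K^{-2000}$. Thus, with probability at least $1-n^{-3}$, the active submatrix of $W$ has at least $\delta^2d/12$ rows and is $(L^{100},L^{-3},L^{-1})$-mixing for $L=K^{51}$. Since $m\le nd/(\delta d)^2\le n$, this holds for all $i$ with probability at least $1-1/n$. Lemma~\ref{lem:merge} then shows that the assignment is good.
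\end{proof}

\section{Proof of Theorem~\ref{thm:ham}}\label{sec:ham}

Let $N=|V|$, $D=L^{100}$ and $\ell=\lceil2L\log n\rceil=O(L^2)$. Note that $N\ge D/2$. We build a family of paths linked by switches, in the spirit of the comparators used for sorting networks in~\cite{HMMP}. We then cover the other vertices by matchings between random layers, as in~\cite{BJ,MMPS}, and finally set the switches so that only one cycle remains.

\subsection{Preliminaries}

\begin{lemma}\label{lem:walk}
Let $W'$ be a $(D,2L^{-3},L^{-1})$-mixing matrix of order $N'$. Any product of between $\ell$ and $5\ell$ factors, each equal to $W'$ or its transpose, has all entries $(1\pm O(1/L))/N'$.
\end{lemma}

\begin{proof}
Let the product be $W_t\cdots W_1$ and put $\eta=2L^{-3}$, so $t\eta=O(1/L)$. Fix an index $a$ and let $u_0=\one_{\{a\}}-\one/N'$. Define $u_j\perp\one$ and $c_j\in\mathbb R$ by $W_ju_{j-1}=u_j+c_j\one$. By~\ref{M3}, $\|u_t\|\le(1-1/L)^t\le n^{-2}$. By~\ref{M2}, $N'|c_j|\le\eta\|u_{j-1}\|_1$, and so $\|u_j\|_1\le(1+2\eta)\|u_{j-1}\|_1$. Thus $c_j=O(\eta/N')$ for all $j$. Column $a$ of the product is
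\[
u_t+\frac1{N'}W_t\cdots W_1\one+\sum_{j=1}^tc_jW_t\cdots W_{j+1}\one,
\]
and each vector $W_t\cdots W_{j+1}\one$ has entries $1\pm O(1/L)$.
\end{proof}

The \emph{load} of $U\subseteq V$ is the largest of the sums $\sum_{u\in U}W_{vu}$ and $\sum_{u\in U}W_{uv}$ over $v\in V$. A set of load $\beta$ has at most $2\beta N$ elements. A \emph{pattern} of length $t$ is a sequence of $t$ instructions, each `forwards' or `backwards'. The \emph{weight} of a walk following a pattern is the product of the entries of $W$ on its edges. Our connecting lemma uses random walks with prescribed ends, following Brada\v{c} and Janzer~\cite{BJ}.

\begin{lemma}\label{lem:connect}
Let $U_0$ have load at most $\beta$, where $L^{-10}\le\beta\le L^{-6}$. Take a family of pairs $(a,b)\in U_0^2$, possibly with $a=b$, in which the first entries are distinct and the second entries are distinct. Give each pair one of two fixed patterns, each of length $4\ell$ or $4\ell+1$. Then each pair can be joined by a walk of positive weight following its pattern, so that all internal vertices are distinct and lie outside $U_0$. Moreover, these vertices and $U_0$ together have load $O(\ell\beta)$.
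\end{lemma}

\begin{proof}
We treat the pairs one at a time. Let $U$ consist of $U_0$ and the vertices used so far, and stop if its load exceeds $L^{-3}$. Until then, Lemma~\ref{lem:walk} applies both to $W$ and to its restriction to $V\setminus U$. Consider the next pair $(a,b)$, with a pattern of length $t$. The walks from $a$ to $b$ with this pattern and no internal vertex in $U$ have total weight at least $(1-O(1/L))/N$.

Any non-empty product of at most $t$ factors $W$ or $W^T$ has entries at most $2/D$, and row and column sums at most $2$. If it has at least $\ell$ factors, its entries are at most $2/N$. For $0<i<j<t$, the walks whose $i$th and $j$th vertices coincide have total weight at most $\sum_zP_1(a,z)P_2(z,z)P_3(z,b)$, where $P_1,P_2,P_3$ are such products. One of them has at least $\ell$ factors, so this sum is $O(1/(ND))$. Hence the walks with distinct internal vertices, all outside $U$, have total weight at least $1/(2N)$. Choose one of them with probability proportional to its weight.

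Split the pattern after $j$ steps, where $0<j<t$, and let $P$ and $P'$ be the two corresponding products. One has at least $\ell$ factors. So, given the earlier choices, the probability that $z$ is the $j$th vertex is at most
\[
2NP(a,z)P'(z,b)\le4\big(P(a,z)+P'(z,b)\big).
\]
As $U_0$ has load at most $\beta$, both $\sum_{a\in U_0}P(a,z)$ and $\sum_{b\in U_0}P'(z,b)$ are at most $2\beta$. Summing over the pairs and over $j$, the conditional probabilities of using $z$ add up to $O(\ell\beta)$.

Consequently, for each of the $2N$ sums that define the load of $U$, the conditional expectations of its increments add up to $O(\ell\beta)$. Each increment is at most $5\ell/D$. By~\ref{F:freedman}, all these sums remain $O(\ell\beta)$ with probability at least $1-n^2e^{-\Omega(\beta D)}>0$. Since $\ell\beta=O(L^{-4})$, the process then never stops early.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ham}}

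\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We proceed in four steps. Let $w=\lfloor L^{-9}N\rfloor$ and $W^*=(N/w)W$. Then $W^*$ is $(L^{90},L^{-3},L^{-1})$-mixing with respect to the constant weights $w/N$. In each use of Lemma~\ref{lem:sample} below, $\rho=O(L^{-12})$.

\smallskip\noindent\textbf{Step 1: Choosing the terminals.}
Choose disjoint sets $X=\{x_1,\dots,x_w\}$, $Y=\{y_1,\dots,y_w\}$ and $Z=\{z_1,\dots,z_{w-1}\}$ uniformly at random. By Lemmas~\ref{lem:conc} and~\ref{lem:sample}, we can fix them so that their union has load $O(L^{-9})$, and so that $W^*[Y,V]$ and $W^*[V,X]$ are $(L^{90},L^{-3}+\rho,L^{-1}-\rho)$-mixing. Here the side indexed by $V$ has weights $w/N$, and the other side has weights~$1$.

\smallskip\noindent\textbf{Step 2: Building the switches.}
Apply Lemma~\ref{lem:connect} to the pairs $(z_i,z_i)$, with the alternating pattern of length $4\ell$. Put $h=2\ell$. For each $i<w$ we obtain vertices $r^i_1,\dots,r^i_h,s^i_1,\dots,s^i_h$, all distinct, with edges $r^i_js^i_j$ and $r^i_js^i_{j+1}$ for all $j$ modulo $h$. These vertices and $X\cup Y$ have load $O(L^{-7})$.

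Apply Lemma~\ref{lem:connect} again, now to find directed paths
\begin{itemize}
\item from $s^i_j$ to $r^i_{j+1}$, for $1\le i<w$ and $2\le j<h$;
\item from $x_{i+1}$ to $r^i_2$ and from $s^i_1$ to $y_i$, for $1\le i<w$;
\item from $s^{i-1}_h$ to $r^i_1$ for $2\le i<w$, from $x_1$ to $r^1_1$, and from $s^{w-1}_h$ to $y_w$.
\end{itemize}
The set $U$ of all vertices used has load $O(L^{-5})$. There are at least $w$ paths in this list, and each may have length $4\ell$ or $4\ell+1$. So we can arrange that $w$ divides the size of $V'=V\setminus U$.

The paths of the first type with a given $i$ form \emph{switch $i$}. If we add the edges $r^i_js^i_j$, then its vertices are covered by two \emph{lanes}, one from $r^i_1$ to $s^i_1$ and one from $r^i_2$ to $s^i_h$. Suppose we \emph{flip} the switch, using the edges $r^i_js^i_{j+1}$ instead. As $h$ is even, the same vertices are then covered by a path from $r^i_1$ to $s^i_h$ and a path from $r^i_2$ to $s^i_1$. With no switch flipped, $U$ is partitioned into paths $P_1,\dots,P_w$, where $P_i$ runs from $x_i$ to $y_i$. The two lanes of switch $i$ lie in $P_i$ and $P_{i+1}$.

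\smallskip\noindent\textbf{Step 3: Covering the other vertices.}
Delete $U$ from each side indexed by $V$, and give the elements of $V'$ weight $w/|V'|$. This changes the parameters in~\ref{M2} and~\ref{M3} by $O(L^{-5})$. So $W^*[Y,V']$, $W^*[V',V']$ and $W^*[V',X]$ are all $(L^{90},2L^{-3},1/(2L))$-mixing.

Partition $V'$ uniformly at random into sets $V_1,\dots,V_t$ of size $w$, and put $V_0=Y$ and $V_{t+1}=X$. By Lemma~\ref{lem:sample}, with positive probability every $W^*[V_j,V_{j+1}]$ is $(L^{90},3L^{-3},1/(3L))$-mixing. Lemma~\ref{lem:hall} then gives a perfect matching from each $V_j$ to $V_{j+1}$. Together with $P_1,\dots,P_w$, these matchings form a cycle factor in which every cycle contains some $P_i$.

\smallskip\noindent\textbf{Step 4: Setting the switches.}
For $i=1,\dots,w-1$ in turn, flip switch $i$ if its lanes currently lie on different cycles. This merges those two cycles and affects no others. After step $i$, all of $V(P_1)\cup\dots\cup V(P_{i+1})$ lies on one cycle. We therefore end with a Hamilton cycle.
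\end{proof}

\section{Proof of Theorem~\ref{thm:paths}}\label{sec:paths}

We use the idea of Christoph et al.~\cite{rotations} of rotating several endpoints at once and then fixing them one by one. Fewer rotations are available in a digraph. To compensate, we track both the possible endpoints and their outneighbours, and we fix up to two endpoints at a time. In this section $n$ and $d$ are arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Add a loop at every vertex, so that all in- and outdegrees equal $D=d+1$. A \emph{position} is a partition of $V(G)$ into $\pi(G)$ paths, with the last vertex of each path labelled \emph{free} or \emph{fixed}.

Suppose that $v$ is free and $vu$ is an edge with $u$ not on the path of $v$. By minimality, $u$ has a predecessor $w$ on its path. A \emph{move} replaces $wu$ by $vu$ and makes $w$ free in place of $v$. Moves are reversible, and the successor of a vertex cannot change unless that vertex is free before or after the move.

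For a position $P$ with $j$ free vertices, let $C(P)$ be the set of vertices that are free in some position reachable from $P$. It contains no fixed vertex. Let $B(P)$ be the set of successors of the non-free vertices of $C(P)$, so $|B(P)|=|C(P)|-j$. Both sets are unchanged by moves. Put $U(P)=N^+(C(P))\setminus B(P)$. We observe that
\begin{equation}\label{eq:conflict}
\text{no position reachable from $P$ has two free inneighbours of the same $u\in U(P)$.}
\end{equation}
Indeed, one of the two would not be on the path of $u$, and the corresponding move would show that $u\in B(P)$.

Let $\Psi(P)=|C(P)|+|N^+(C(P))|\le2n$. It suffices to show that $\Psi(P)\ge jD/3$ always holds, as we may then take $j=\pi(G)$. Let $P$ be a counterexample with $j$ minimal, so $j\ge1$, and write $C,B,U$ for its three sets. Suppose that $P'$ is obtained from $P$ by making moves and by fixing $i\ge1$ free vertices along the way. Then $C(P')\subseteq C$, and minimality gives
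\begin{equation}\label{eq:drop}
|C\setminus C(P')|+|N^+(C)\setminus N^+(C(P'))|<iD/3.
\end{equation}

\begin{claim}\label{clm:out}
Each $v\in C$ has fewer than $D/3$ outneighbours in $U$.
\end{claim}
\begin{proofclaim}
Make $v$ free and then fix it, obtaining $P'$. By~\eqref{eq:conflict}, no outneighbour of $v$ in $U$ has an inneighbour in $C(P')$. Now use~\eqref{eq:drop}.
\end{proofclaim}

Take a sequence of moves from $P$ that visits every reachable position. Order $C$ by the first time at which each vertex is free, breaking ties arbitrarily. Call $v\in C$ \emph{late} if it shares an outneighbour in $U$ with an earlier vertex. By~\eqref{eq:conflict}, a late vertex $v$ is not free in $P$, so it has a successor $x_v\in B$ in $P$.

\begin{claim}\label{clm:in}
If $v$ is late, then $x_v$ has fewer than $2D/3$ inneighbours in $C$.
\end{claim}
\begin{proofclaim}
Let $v'$ be an earlier vertex sharing an outneighbour in $U$ with $v$. Follow the sequence until $v'$ is first free, and fix $v'$ to obtain $P'$. The successor of $v$ is still $x_v$. By~\eqref{eq:conflict}, $v\notin C(P')$, and so $x_v\notin B(P')$.

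If $x_v$ has no inneighbour in $C(P')$, then we are done by~\eqref{eq:drop}. Otherwise $x_v\in U(P')$. Make one of its inneighbours free and fix it, obtaining $P''$. By~\eqref{eq:conflict} applied to $P'$, the vertex $x_v$ has no inneighbour in $C(P'')$. Now use~\eqref{eq:drop} with $i=2$.
\end{proofclaim}

Let $t$ be the number of late vertices. By Claim~\ref{clm:in}, at most $D|B|-tD/3$ edges go from $C$ to $B$. Each vertex of $U$ has at most one inneighbour in $C$ that is not late. So by Claim~\ref{clm:out}, at most $|U|+tD/3$ edges go from $C$ to $U$. Hence $D|C|\le D|B|+|U|$. This gives $jD\le|U|\le\Psi(P)<jD/3$, a contradiction.
\end{proof}

\section{Conclusion}

\subsection{The range of the exact bound}
By Theorem~\ref{thm:exact} and Proposition~\ref{prop:examples}, the smallest $d$-regular digraph needing more than $n/(qd+1)$ cycles has between $d^{1+c}$ and $O(d^2)$ vertices when $d$ is large. We have not been able to close this gap. Our examples rely on a vertex whose edges lead to $d$ different pieces, which suggests that the upper bound may be the truth.

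\begin{problem}
Is there a constant $a>0$ such that the bound $n/(qd+1)$ holds whenever $n\le ad^2$?
\end{problem}

\subsection{Smaller degrees}
Theorem~\ref{thm:main} needs $d\ge(\log n)^{1/c}$ for the expander decomposition, the mixing time and several union bounds. It seems plausible that $(1+o(1))n/(qd)$ cycles suffice as $d\to\infty$, whatever the value of $n$. However, we do not know whether even $O(n/d)$ cycles always suffice, as they do for paths by Theorem~\ref{thm:paths}. Conjecture~\ref{conj:paths} also remains open in general; the digraphs in Proposition~\ref{prop:examples} do not contradict it.

\begin{thebibliography}{99}
\small
\bibitem{BJ} D.~Brada\v{c} and O.~Janzer, Hamiltonicity of regular sublinear expanders, arXiv:2605.15043 (2026).
\bibitem{BM} M.~Buci\'c and R.~Montgomery, Towards the Erd\H{o}s--Gallai cycle decomposition conjecture, \emph{Adv. Math.} 437 (2024).
\bibitem{entropy} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel and A.~M\"uyesser, Cycle-factors of regular graphs via entropy, arXiv:2507.19417.
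\bibitem{rotations} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel and A.~M\"uyesser, New bounds for linear arboricity and related problems, arXiv:2507.20500.
\bibitem{GKPS} R.~Gandhi, S.~Khuller, S.~Parthasarathy and A.~Srinivasan, Dependent rounding and its applications to approximation algorithms, \emph{J. ACM} 53 (2006), 324--360.
\bibitem{GH} A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.
\bibitem{GKK} A.~Goel, M.~Kapralov and S.~Khanna, Perfect matchings via uniform sampling in regular bipartite graphs, \emph{ACM Trans. Algorithms} 6 (2010).
\bibitem{GL} V.~Gruslys and S.~Letzter, Cycle partitions of regular graphs, \emph{Combin. Probab. Comput.} 30 (2021), 526--549.
\bibitem{HO} N.~Harvey and N.~Olver, Pipage rounding, pessimistic estimators and matrix concentration, \emph{Proc. SODA} (2014).
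\bibitem{HMMP} J.~Hyde, N.~Morrison, A.~M\"uyesser and M.~Pavez-Sign\'e, Spanning trees in pseudorandom graphs via sorting networks, \emph{Proc. Amer. Math. Soc.} (2025).
\bibitem{Jackson} B.~Jackson, Long paths and cycles in oriented graphs, \emph{J. Graph Theory} 5 (1981), 145--157.
\bibitem{KS} D.~Karger and C.~Stein, A new approach to the minimum cut problem, \emph{J. ACM} 43 (1996), 601--640.
\bibitem{KOT} D.~K\"uhn, D.~Osthus and A.~Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 367--380.
\bibitem{LMS} S.~Letzter, A.~Methuku and B.~Sudakov, Nearly Hamilton cycles in sublinear expanders and applications, \emph{J. Lond. Math. Soc.} 113 (2026), e70452.
\bibitem{LP} A.~Lo and V.~Patel, Hamilton cycles in sparse robustly expanding digraphs, \emph{Electron. J. Combin.} 25 (2018).
\bibitem{LPY} A.~Lo, V.~Patel and M.~A.~Y{\i}ld{\i}z, Cycle partitions in dense regular digraphs and oriented graphs, \emph{Forum Math. Sigma} 13 (2025), e79. Numbering follows arXiv:2309.11677.
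\bibitem{MM} C.~Magnant and D.~M.~Martin, A note on the path cover number of regular graphs, \emph{Australas. J. Combin.} 43 (2009), 211--217.
\bibitem{MMPS} R.~Montgomery, A.~M\"uyesser, A.~Pokrovskiy and B.~Sudakov, Approximate path decompositions of regular graphs, \emph{J. Lond. Math. Soc.} 112 (2025), e70269.
\bibitem{SJ} A.~Sinclair and M.~Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, \emph{Inform. and Comput.} 82 (1989), 93--133.
\bibitem{Tropp} J.~A.~Tropp, Freedman's inequality for matrix martingales, \emph{Electron. Commun. Probab.} 16 (2011), 262--270.
\end{thebibliography}

\end{document}
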